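\documentclass[epj]{webofc}
\usepackage[varg]{txfonts}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newenvironment{pf}{\par\noindent{\em Proof.}\ }{\hfill$\Box$\par\medskip}
\begin{document}
\title{Final state radiation and geometrical scaling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\abstract{%
Geometrical scaling (GS) is derived for gluons but measured for hadrons. We determine how final state
radiation affects it. In leading order collinear fragmentation we prove that the local power index
$\nu$ of a hadron $p_{\rm T}$ spectrum cannot grow faster than a universal rate, whatever the hard
process. For large DGLAP evolution time $t$ the optimal bound is
$d\nu/d\ln p_{\rm T}\le(1+o(1))/[t\gamma''(\nu-2)]$, where $\gamma$ is the leading singlet anomalous
dimension. It follows that the only possible high energy scaling functions of hadrons are
superpositions of pure powers. A gluon spectrum with GS attains the bound. Its hadrons obey a
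modified scaling law with the same saturation exponent $\lambda$. For e$^+$e$^-$ annihilation we
exclude GS for every $\lambda>0$ in the double logarithmic approximation with running coupling.
}
\maketitle

\section{Introduction}
\label{intro}

This note addresses a question that was put to the data in Ref.~\cite{source}: can the geometrical
scaling of hadron spectra be produced, or spoiled, by radiation in the final state?

Non-linear evolution \cite{BK} generates a saturation momentum
$Q_{\rm s}^2(x)=Q_0^2(x/x_0)^{-\lambda}$. Its travelling wave solutions \cite{MP} account for the
scaling found in deep inelastic scattering \cite{SGK}. In $k_{\rm T}$-factorization they lead to the
following spectrum of mid rapidity gluons with transverse momentum $k$, at collision energy $W$:
\begin{equation}
\frac{d\sigma_g}{dy\,d^2k}=S_\bot^2\,{\cal F}(\tau),\qquad
\tau=\frac{k^2}{Q_{\rm s}^2(k/W)}=\Big(\frac{k}{\bar Q_{\rm s}}\Big)^{2+\lambda},\qquad
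\bar Q_{\rm s}\propto W^{\kappa},\quad \kappa=\frac{\lambda}{2+\lambda}.
\label{GS}
\end{equation}
Charged particle spectra at the LHC approximately follow this form \cite{MLP}, with $\lambda=0.32$
for the cross-section \cite{PF,source}. The comparison identifies hadrons with gluons. To test
whether the final state could be responsible, Ref.~\cite{source} examined e$^+$e$^-$ spectra at four
energies. No scaling was found at $\lambda=0.32$, which favours an origin in the initial state.

The final state has also been included in models. Levin and Rezaeian \cite{LR} showed that gluon
decay adds to the energy growth of the multiplicity. Fragmentation has been folded numerically with
saturation models \cite{TV,MPM}, and Ref.~\cite{Osada} is a recent application of a universal
scaling function to hadrons. Soft spectra in e$^+$e$^-$ are known from coherent branching
\cite{Basics,KLO}. General constraints from DGLAP evolution \cite{DGLAP} include positivity and
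convexity properties \cite{Artru} and a bound on the speed of evolution \cite{BP}. We know of no
earlier result that restricts the hadron scaling function for an arbitrary parton spectrum.

We describe the shape of a spectrum in $p=p_{\rm T}$ by its local power index
\begin{equation}
\nu(p)=-\frac{d}{d\ln p}\,\ln\frac{d\sigma}{dy\,d^2p}.
\end{equation}
A saturation scale shows up as a {\em knee}, that is, a region where $\nu$ increases. In
Sects.~\ref{finite} and \ref{high} we find how sharp a knee can be after fragmentation. We then turn
to pp collisions (Sect.~\ref{pp}), to e$^+$e$^-$ annihilation (Sect.~\ref{ee}) and to the origin of
the exponent $\lambda$ (Sect.~\ref{origin}). Our bounds are analogues of the Li--Yau inequality for
the heat equation \cite{LY}. The idea of deriving such an inequality from its kernel was developed
for non-local equations by Weber and Zacher \cite{WZ}.

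\section{Fragmentation at finite energy}
\label{finite}

We measure momenta in units of the input scale $\mu_0>\Lambda$ of the fragmentation functions
$D_i(z,\mu)$, and put $u=\ln p>0$, $v=\ln k$, $\ell=\ln(1/z)$ and $G_i=zD_i$. Collinear factorization
for massless particles reads
\begin{equation}
H(u)\equiv\frac{d\sigma}{dy\,du}=\sum_i\int g_i(dv)\,G_i\big(v-u,t(v)\big),\qquad
t=\frac{2}{\beta_0}\ln\frac{\alpha_{\rm s}(\mu_0)}{\alpha_{\rm s}(\mu)},
\label{fact}
\end{equation}
so that $\nu=2-H'/H$. Here $i$ runs over the gluon and $2n_f$ quarks and antiquarks, with $n_f\ge1$
fixed. The coupling runs at one loop, with $\beta_0=11-2n_f/3>0$. The scale $\mu\ge\mu_0$ may be any
function of $k$ and $W$. The parton spectra $g_i$ are {\em arbitrary} finite non-negative measures on
$0\le v\le\ln W$. The inputs $G_i(\ell,0)$ are non-negative and not all zero, and their Laplace
transforms $\hat G_i(\omega,0)=\int e^{-\omega\ell}G_i\,d\ell$ are finite for $\omega>0$. Statements
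about $\nu$ refer to points where $H>0$.

At leading order $G(t)=U(t)*G(0)$, where $*$ is the convolution in $\ell$, and
\begin{equation}
\hat U(\omega,t)=e^{tM(\omega)},\qquad M_{ij}(\omega)=\int_0^1dz\,z^\omega P_{i\to j}(z).
\end{equation}
We subtract $2C_i\,e^{-3\ell/2}/\ell$ from $zP_{i\to i}(z)$, with $C_q=C_F=4/3$ and $C_g=C_A=3$.
This gives
\begin{equation}
M_{ij}(\omega)=\delta_{ij}\big[\eta_i-2C_i\ln(\omega+\tfrac32)\big]+\hat r_{ij}(\omega),
\label{split}
\end{equation}
where the $\eta_i$ are real constants and the non-zero remainders are
\begin{align}
r_{qq}&=C_F\,e^{-3\ell/2}\Big[\frac{\cosh\ell}{\sinh(\ell/2)}-\frac2\ell\Big],&
r_{qg}&=C_F\big[1+(1-z)^2\big],\nonumber\\
r_{gg}&=C_A\,e^{-3\ell/2}\Big[\frac{(2\cosh\ell-1)^2}{\sinh(\ell/2)}-\frac2\ell\Big],&
r_{gq}&=\tfrac12\,z\big[z^2+(1-z)^2\big].
\label{rij}
\end{align}
All four are bounded. They are {\em positive} for $\ell>0$, because
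$\sinh(\ell/2)<(\ell/2)\cosh\ell$.

Let $K_{a,c}(\ell)=\ell^{a-1}e^{-c\ell}/\Gamma(a)$ for $\ell>0$, so that
$\hat K_{a,c}=(\omega+c)^{-a}$. Expanding $e^{tM}$ in powers of $\hat r$ represents $U_{ij}$ as a sum,
over flavour histories and branching times, of the positive terms
\begin{equation}
e^{\int_0^t\eta_{i(t')}dt'}\;K_{A,3/2}*r_{ii_1}*r_{i_1i_2}*\dots*r_{i_{n-1}j},\qquad
A=2\int_0^tC_{i(t')}\,dt'\in[2C_Ft,\,2C_At].
\label{dyson}
\end{equation}
The factor $K_{A,3/2}$ is the familiar suppression of $z\to1$ by soft emission. What matters here is
that it appears as an exact convolution factor, with a positive cofactor at all $z$.

We say that a function has {\em order} $(a,c)$ if it is the convolution of $K_{a,c}$ with a
non-negative measure on $\ell\ge0$. At fixed $c$, the values of $a$ add under convolution. One may
always lower $a$. One may also raise $c$ to $c'$, since
\[
\Big(\frac{\omega+c'}{\omega+c}\Big)^a=\exp\Big[a\int_0^\infty
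e^{-\omega\ell}\,\frac{e^{-c\ell}-e^{-c'\ell}}{\ell}\,d\ell\Big]
\]
is the transform of a non-negative measure. By (\ref{dyson}), each $U_{ij}(t)$ has order
$(2C_Ft,3/2)$.

Every input has order $(0,3/2)$. The usual ansatz $D\propto z^\alpha(1-z)^\beta$, with $\alpha\ge-1$
and $\beta\ge0$, has order $(\beta+1,c)$ with $c=\alpha+1+\beta/2$. Indeed, Malmst\'en's formula for
$\ln\Gamma$ gives
\[
B(\omega+\alpha+1,\beta+1)=\frac{{\rm const}\;e^{\hat\psi(\omega)}}{(\omega+c)^{\beta+1}},\qquad
\psi(\ell)=\frac{e^{-c\ell}}{\ell}\Big[\frac{\sinh((\beta+1)\ell/2)}{\sinh(\ell/2)}-\beta-1\Big]\ge0 .
\]

\begin{thm}\label{T1}
Let the inputs have order $(b,c)$ with $c\ge3/2$. Let $t(v)\ge t$ for $v>u_1$, and let
$a=2C_Ft+b>2$. Then $[\,p^{2-c}\,d\sigma/dy\,d^2p\,]^{1/(a-1)}$ is a convex function of $\ln p$ for
$\ln p>u_1$. Consequently
\begin{equation}
\frac{d\nu}{d\ln p}\le\frac{(\nu-2+c)^2}{a-1}.
\label{bound1}
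\end{equation}
\end{thm}

\begin{pf}
For $u>u_1$ only $v>u_1$ contribute to (\ref{fact}). There $G(t(v))=U(t)*G(t(v)-t)$, which has order
$(a,c)$. Hence
\begin{equation}
\varphi(u)\equiv e^{-cu}H(u)=\int(v-u)_+^{a-1}\,\rho(dv)
\label{will}
\end{equation}
with a non-negative measure $\rho$. Thus $\varphi^{1/(a-1)}$ is the $L^{a-1}(\rho)$ norm of
$(v-u)_+$, which is non-negative and convex in $u$. By Minkowski's inequality the norm is convex too.
This means that $-(\ln\varphi)''\le(\varphi'/\varphi)^2/(a-1)$, which is (\ref{bound1}).
\end{pf}

For $a>3$ the function $H$ is twice continuously differentiable. For $2<a\le3$,
Eq.~(\ref{bound1}) holds in the sense of distributions. For an arbitrary input its right hand side is
$(\nu-\frac12)^2/(2C_Ft-1)$. Integrating (\ref{bound1}) gives a minimal width of any knee:
\begin{equation}
\ln\frac{p_2}{p_1}\ge(a-1)\Big[\frac1{\nu(p_1)-2+c}-\frac1{\nu(p_2)-2+c}\Big],\qquad p_2>p_1 .
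\end{equation}
No property of the hard process other than positivity has been used.

\section{Fragmentation at high energy}
\label{high}

We now find the best possible bound for large $t$. For $\omega>0$ the matrix $M(\omega)$ is
irreducible and has non-negative off-diagonal entries. By the Perron--Frobenius theorem, its
eigenvalue with the largest real part is real and simple, and its projector $\Pi(\omega)$ has positive
entries. This eigenvalue is the leading singlet anomalous dimension,
\begin{equation}
\gamma(\omega)=\tfrac12\Big[M_{qq}+M_{gg}+\sqrt{(M_{qq}-M_{gg})^2+8n_fM_{qg}M_{gq}}\,\Big].
\label{gamma}
\end{equation}
The function $(\omega+\frac32)^{2C_Ft}\,\hat U_{ij}$ is the transform of a non-negative measure, so its
logarithm is convex. Dividing by $t\to\infty$ we get
$\gamma''\ge2C_F/(\omega+\frac32)^2>0$. Moreover $\gamma\ge M_{gg}\to\infty$ as $\omega\to0$, and
$\gamma=O(\ln\omega)$ as $\omega\to\infty$. Therefore $-\gamma'$ decreases from $\infty$ to $0$.

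\begin{thm}\label{T2}
For every compact $J\subset(2,\infty)$ and every $\varepsilon>0$ there is $T$, independent of the parton
spectra and of the inputs, with the following property. If $t(v)\ge t\ge T$ for $v>u_1$, then for
$\ln p>u_1$ we have $\nu\ge2-\varepsilon$, and
\begin{equation}
t\,\frac{d\nu}{d\ln p}\le\frac1{\gamma''(\nu-2)}+\varepsilon\qquad\mbox{whenever }\nu\in J .
\label{bound2}
\end{equation}
The function $1/\gamma''$ cannot be lowered at any $\nu>2$.
\end{thm}

Since the parton spectrum is arbitrary, we need to control the kernel at all $\ell$, and not only in
the saddle point region. Below, $U$ is any entry $U_{ij}(\ell,t)$, $w=\partial_\ell\ln U$ and
$a=2C_Ft$. The letter $C$ denotes positive constants that do not depend on $t$ or $\ell$.

\begin{lem}\label{L1}
For $t\ge1$ we have $w\ge(a-1)/\ell-C$ for all $\ell>0$, and $|w|\le C\sqrt{t/\ell}$ for $\ell\ge11t$.
\end{lem}

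\begin{pf}
The functions (\ref{rij}) are analytic for $\ell\ge0$, and $r_{qq}$ and $r_{gg}$ have simple zeros at
$\ell=0$. From their behaviour at large $\ell$ we read off three properties.
\begin{itemize}
\item All of them obey $r'/r\ge-C$.
\item The flat ones, $r_{qg}$ and $r_{gg}$, obey $|\ell r'/r|\le C$, and $r\ge1/C$ for $\ell\ge1$.
\item The decaying ones, $r_{qq}$ and $r_{gq}$, obey $|\ell r'/r|\le C(1+\ell)$ and $r\le Ce^{-\ell}$.
\end{itemize}
Write the convolution (\ref{dyson}) as an integral over lengths $\ell_0+\dots+\ell_n=\ell$, where
$\ell_0$ is the argument of $K$. Rescale all lengths by $\ell$, differentiate, and sum over terms:
\begin{equation}
\ell w=\Big\langle A-1+n-\tfrac32\ell_0+\sum_{m=1}^n\ell_m\frac{r'(\ell_m)}{r(\ell_m)}\Big\rangle .
\label{scal}
\end{equation}
The average runs over terms and lengths, with their positive weights divided by $U(\ell)$. Termwise
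differentiation is justified by the estimate (\ref{upper}) below. The first claim follows at once.

Let $\ell_{\rm d}$ be $\ell_0$ plus the total length of the decaying factors. Equation (\ref{scal})
gives $|\ell w|\le C(t+\langle n+\ell_{\rm d}/2\rangle)$. By Jensen's inequality,
$\exp\langle n+\ell_{\rm d}/2\rangle\le\tilde U/U$, where $\tilde U$ is the series for $U$ with the
extra weight $e^{n+\ell_{\rm d}/2}$. This weight leaves each $r$ bounded. It turns $K_{A,3/2}$ into
$K_{A,1}$, which has unit integral and is at most 1. Hence
\begin{equation}
\tilde U\le e^{Ct}\Big[1+\sum_{n\ge1}\frac{(Ct)^n\,\ell^{n-1}}{n!\,(n-1)!}\Big]
\le e^{Ct+C\sqrt{t\ell}} .
\label{upper}
\end{equation}
To bound $U$ from below, keep only the terms $K_{A,3/2}*r_{ig}*r_{gg}*r_{gj}$. Since $A\le6t$, the
factor $K_{A,3/2}$ has integral at least $(2/3)^{6t}$ and mean at most $4t$. At least half of its
integral therefore lies in $[0,8t]$. Restrict the arguments of $r_{ig}$ and $r_{gj}$ to $[0,1]$. For
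$\ell\ge11t$ the argument of the middle factor is then at least 1, and so $U\ge e^{-Ct}$. It follows
that $\langle n+\ell_{\rm d}/2\rangle\le C\sqrt{t\ell}$, which proves the second claim.
\end{pf}

The next lemma is a standard saddle point estimate, in a form that we shall use twice.

\begin{lem}\label{L2}
Let $\hat\Phi_t$ be the two-sided Laplace transform of a continuous function $\Phi_t(\ell)$. Assume
that, uniformly for $\omega$ in a compact subset of $(0,\infty)$,
\begin{itemize}
\item[(i)] $|\hat\Phi_t(\omega+i\theta)|\le Ce^{t\gamma(\omega)}
[1+\theta^2/(\omega+\frac32)^2]^{-t}$ for large $t$ and all real $\theta$;
\item[(ii)] $e^{-t\gamma(\omega+i\theta)}\,\hat\Phi_t(\omega+i\theta)\to Z(\omega)$ as $t\to\infty$ and
$\theta\to0$, with $Z$ continuous and positive.
\end{itemize}
Then at $\ell=-t\gamma'(\omega)$, uniformly in $\omega$,
\begin{equation}
\Phi_t=(1+o(1))\,\frac{Z\,e^{t(\gamma-\omega\gamma')}}{\sqrt{2\pi t\gamma''}},\qquad
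(\ln\Phi_t)'=\omega+o(1),\qquad(\ln\Phi_t)''=-\frac{1+o(1)}{t\gamma''}.
\label{saddle}
\end{equation}
\end{lem}

\begin{pf}
For $m=0,1,2$, Fourier inversion gives
\[
\partial_\ell^m\big(e^{-\omega\ell}\Phi_t\big)
=\int\frac{d\theta}{2\pi}\,(i\theta)^m\,e^{i\theta\ell}\,\hat\Phi_t(\omega+i\theta).
\]
Put $\theta=x/\sqrt t$ and $\ell=-t\gamma'(\omega)$. By (ii),
$e^{i\theta\ell-t\gamma(\omega)}\hat\Phi_t\to Ze^{-\gamma''x^2/2}$. By (i), for large $t$ its modulus is at
most $C(1+x^2/C)^{-2}$. Dominated convergence shows that the three integrals are
$Ze^{t\gamma}/\sqrt{2\pi t\gamma''}$ times $1+o(1)$, $o(t^{-1/2})$ and $-(1+o(1))/(t\gamma'')$,
respectively. The argument applies along any convergent sequence of values of $\omega$, which gives
uniformity.
\end{pf}

Lemma~\ref{L2} applies to $U_{ij}$. Its order $(2C_Ft,3/2)$ implies
\begin{equation}
|\hat U_{ij}(\omega+i\theta,t)|\le\big[1+\theta^2/(\omega+\tfrac32)^2\big]^{-C_Ft}\,\hat U_{ij}(\omega,t),
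\label{decay}
\end{equation}
and $\hat U_{ij}(\omega,t)\le Ce^{t\gamma(\omega)}$, so (i) holds. Condition (ii) holds with
$Z=\Pi_{ij}$, because the leading eigenvalue stays simple and separated from the others for small
$\theta$.

\medskip\noindent{\em Proof of Theorem~\ref{T2}.}
Factoring out $U(t)$ as before, we have $H(u)=\sum_{ij}\int U_{ij}(v-u,t)\,\rho_{ij}(dv)$ with
$\rho_{ij}\ge0$. Let $\langle\cdot\rangle$ now denote the average with weights $U_{ij}\rho_{ij}/H$, and
put $\omega=\nu-2$. Differentiation gives
\begin{equation}
\omega=\langle w\rangle,\qquad
\frac{d\nu}{du}=\langle-w'\rangle-\big\langle(w-\omega)^2\big\rangle .
\label{var}
\end{equation}
By Lemma~\ref{L1}, $w>0$ when $\ell/t$ is small and $w\ge-\varepsilon$ when $\ell/t$ is large. In
between, $w>0$ for large $t$ by Lemma~\ref{L2}. Hence $\nu\ge2-\varepsilon$.

Now let $\nu\in J$. We claim that for large $t$ and {\em all} $\ell>0$
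\begin{equation}
-t\,w'\le\frac1{\gamma''(\omega)}+\varepsilon+C_\varepsilon\,(w-\omega)^2 .
\label{key}
\end{equation}
Choose $\delta$ so small that, for all $\nu\in J$, we have $2\delta<\omega$ and $1/\gamma''$ differs from
$1/\gamma''(\omega)$ by less than $\varepsilon/2$ on $[\omega-2\delta,\omega+2\delta]$.

If $|w-\omega|\ge\delta$, we apply the argument of Theorem~\ref{T1} to $U$ itself. It gives
$-tw'\le t\,(w+\frac32)^2/(a-1)\le C_\varepsilon(w-\omega)^2$.

If $|w-\omega|<\delta$, Lemma~\ref{L1} confines $\ell/t$ to a fixed compact subset of $(0,\infty)$. Then
$\ell=-t\gamma'(\omega_1)$ with $\omega_1$ in a fixed compact set. For large $t$, Lemma~\ref{L2} gives
$|\omega_1-\omega|<2\delta$ and $-tw'\le1/\gamma''(\omega_1)+\varepsilon/2$. This proves (\ref{key}).

Inserting (\ref{key}) in (\ref{var}) we obtain
\[
t\,\frac{d\nu}{du}\le\frac1{\gamma''(\omega)}+\varepsilon-(t-C_\varepsilon)\big\langle(w-\omega)^2\big\rangle ,
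\]
and the last term can be dropped once $t\ge C_\varepsilon$. Optimality follows from Theorem~\ref{T4}
below, applied to a gluon spectrum of bounded support in $\ln(k/\bar Q_{\rm s})$. \hfill$\Box$
\medskip

For large $\omega$ in the sector $|\arg\omega|<\pi/4$, Eqs.~(\ref{split}) and (\ref{gamma}) give
$\gamma=\eta_q-2C_F\ln(\omega+\frac32)+O(\omega^{-2})$. By Cauchy's estimates
$1/\gamma''(\nu-2)=(\nu-\frac12)^2(1+O(\nu^{-2}))/(2C_F)$. For arbitrary inputs, the constants $2C_F$
and $\frac12$ that appear in Theorem~\ref{T1} are therefore also optimal.

We can now list all scaling functions that hadrons can have at high energy.

\begin{thm}\label{T3}
Consider any sequence of spectra (\ref{fact}), scales $Q\to\infty$ and normalizations ${\cal N}>0$.
Assume that $\mu\to\infty$ uniformly on $k\ge Qe^{x}$ for each fixed $x$, as is the case for $\mu=k$.
Suppose that ${\cal N}^{-1}d\sigma/dy\,d^2p$, taken at $p=Qe^x$, converges to a finite function $F(x)$
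on an open interval. Then on this interval
\begin{equation}
F(x)=\int_{[2,\infty)}e^{-\nu x}\,\rho(d\nu),\qquad\rho\ge0 .
\label{mix}
\end{equation}
Conversely, every finite function of this form is such a limit.
\end{thm}

\begin{pf}
We follow the classical passage from multiply monotone to completely monotone functions \cite{Will}.
Fix $x_1$ in the interval. By (\ref{will}) with $c=3/2$, for $x\ge x_1$ the rescaled spectrum
multiplied by $e^{x/2}$ equals
\[
\int_0^\infty\Big(1-\frac{\xi\,(x-x_1)}{a-1}\Big)_+^{a-1}\rho_a(d\xi),\qquad a\to\infty .
\]
The measures $\rho_a$ are non-negative. Their masses are the values at $x_1$, and so are bounded. For
$x>x_1$ the integrand tends uniformly in $\xi$ to $e^{-\xi(x-x_1)}$, which vanishes as $\xi\to\infty$.
By Helly's theorem a subsequence of the spectra converges, for all $x>x_1$, to a superposition of
$e^{-\nu x}$ with $\nu=\xi+\frac12$.

By Theorem~\ref{T2}, $e^{2x}$ times this limit is non-increasing on $(x_1,\infty)$. This excludes any
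weight at $\nu<2$. Uniqueness of the Laplace transform makes $\rho$ independent of $x_1$.

For the converse, let $\rho$ first have compact support in $\nu>2$. Take $\mu=Q$ and a gluon spectrum
with density $\int\rho(d\nu)\,(k/Q)^{2-\nu}/\hat G_g(\nu-2,t)$. Then (\ref{fact}) gives
$H=\int\rho(d\nu)\,(p/Q)^{2-\nu}$, up to the cut at $k=W$, whose effect vanishes as $W\to\infty$. A
general $\rho$ is reached by approximation and a diagonal sequence.
\end{pf}

A non-zero function (\ref{mix}) is log-convex, so its index never increases. Strict GS with a knee, for
instance of the Tsallis shape, therefore cannot be the high energy limit of hadron spectra
(\ref{fact}) in any process. This holds for every choice of $Q(W)$, and for cross-sections and
multiplicities alike.

\section{Inelastic $p_{\rm T}$ spectra in pp collisions}
\label{pp}

Let us see what becomes of (\ref{GS}). We put $q=\ln\bar Q_{\rm s}$ and allow the gluon spectrum to
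scale only asymptotically. We assume that
\begin{equation}
g_g(dv)={\cal N}f_W(v-q)\,dv,\qquad f_W\to f\ \mbox{pointwise},\qquad 0\le f_W\le\bar f,
\label{hyp}
\end{equation}
where $\int f\,dx>0$ and $\int e^{\omega x}\bar f(x)\,dx<\infty$ for $0<\omega<\omega_*$. Quark production is
neglected. Equation (\ref{GS}) corresponds to ${\cal N}=2\pi S_\bot^2\bar Q_{\rm s}^2$ and
$f(x)=e^{2x}{\cal F}(e^{(2+\lambda)x})$. The integrability condition holds if ${\cal F}$ is locally
bounded, falls like $k^{-2-\omega_*}$ at large $k$ and grows at most like $k^{-2}$ at small $k$, both up
to logarithms.

\begin{thm}\label{T4}
Assume (\ref{hyp}), take $\mu=k$, and let $t=t(q)$ with $q\to\infty$. Define
\begin{equation}
p_\omega=\bar Q_{\rm s}\,e^{t\gamma'(\omega)}
=\bar Q_{\rm s}\Big[\frac{\alpha_{\rm s}(\bar Q_{\rm s})}{\alpha_{\rm s}(\mu_0)}\Big]^{2|\gamma'(\omega)|/\beta_0}.
\label{pomega}
\end{equation}
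Then at $p=p_\omega$, uniformly for $\omega$ in compact subsets of $(0,\omega_*)$,
\begin{equation}
\frac{\sqrt{2\pi t\gamma''}}{{\cal N}\,e^{t(\gamma-\omega\gamma')}}\,\frac{d\sigma}{dy\,d\ln p}
\;\longrightarrow\;Z(\omega)=\Big(\sum_j\Pi_{gj}(\omega)\,\hat G_j(\omega,0)\Big)\int e^{\omega x}f(x)\,dx .
\label{newlaw}
\end{equation}
Moreover $\nu\to2+\omega$ and $t\,d\nu/d\ln p\to1/\gamma''(\omega)$, so the bound (\ref{bound2}) is
attained.
\end{thm}

\begin{pf}
Since $t=O(\ln q)$, we have $\ln p_\omega>q/2$ for large $q$. Gluons with $v<q/2$ do not contribute
there, and we discard them. The function $\Phi_t(\ell)=H(q-\ell)/{\cal N}$, with $H$ continued to all
$u$ by (\ref{fact}), then has the exact transform
\begin{equation}
\hat\Phi_t(\zeta)=\int_{-q/2}^\infty dx\,f_W(x)\,e^{\zeta x}\,\hat G_g\big(\zeta,t+\Delta(x)\big),\qquad
\Delta(x)=\frac2{\beta_0}\ln\Big(1+\frac{x}{q+L_0}\Big),
\end{equation}
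where $L_0=\ln(\mu_0/\Lambda)$. On the integration range $\Delta\ge-C$ and $e^{|\Delta|}\le C(1+|x|)^C$.
For fixed $x$, $\Delta\to0$. Powers of $|x|$ do not spoil the integrability of $e^{\omega x}\bar f$,
because the interval $(0,\omega_*)$ is open.

For large $t$ we have $C_F(t+\Delta)\ge t$, so (\ref{decay}) gives condition (i) of Lemma~\ref{L2}. For
$\zeta=\omega+i\theta$ with small $\theta$, the product $e^{-t\gamma(\zeta)}\hat G_g(\zeta,t+\Delta)$ is bounded
by $C(1+|x|)^C$. As $t\to\infty$ and $\theta\to0$ it tends to $\sum_j\Pi_{gj}\hat G_j(\omega,0)$.
Dominated convergence gives condition (ii), and (\ref{saddle}) yields all three limits. Finally
$t(\ln p_\omega-1)/t\to1$, so $t$ agrees asymptotically with the evolution time in Theorem~\ref{T2}.
\end{pf}

Equation (\ref{newlaw}) is the form that GS takes for hadrons. Spectra at different energies fall on
one curve when they are rescaled as shown and plotted against $\ln(\bar Q_{\rm s}/p)/t$, instead of
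$p/\bar Q_{\rm s}$. For given fragmentation functions this curve determines the Mellin transform of
${\cal F}$ on an interval, and hence ${\cal F}$ itself. The knee is spread over a range of $\ln p$
proportional to $\ln\ln\bar Q_{\rm s}$, and it is as sharp as Theorem~\ref{T2} allows. By
(\ref{pomega}), each part of it moves like $W^\kappa$ times a power of $\ln W$. The exponent $\lambda$ is
therefore unchanged.

\section{Electron-positron annihilation}
\label{ee}

In Theorem~\ref{T4} the relevant values of $\ln(1/z)$ are of order $t$, so that
$\alpha_{\rm s}\ln^2z\to0$. In e$^+$e$^-$ annihilation, hadrons with $p\sim W^\kappa$ come from much smaller
$z$, and coherence must be taken into account. We use the angular ordered cascade in the double
logarithmic approximation (DLA) with running coupling, cut off at $\mu_0$, together with parton-hadron
duality \cite{Basics,KLO}.

Let $p$ be measured with respect to the q$\bar{\rm q}$ axis. Put $Y=\ln(W/2\mu_0)$, $L=Y-u$ and
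$B=4N_c/\beta_0$. An emission with transverse momentum $e^x$ has weight
$2N_c\alpha_{\rm s}/\pi=B/(x+L_0)$ per unit logarithm of energy and of angle. Consider a chain of $n$
gluons with decreasing energies $E_m$ and angles $\vartheta_m$, the last of which is observed. Then
$p=E_n\vartheta_1$. In the variables $\ell_m=\ln(E_m/E_n)$ and $u_m=\ln(E_n\vartheta_m)$, the
contribution of such chains at mid rapidity is $C_F/N_c$ times
\begin{equation}
h_n(L,u)=\int d\ell_1\cdots d\ell_{n-1}\,du_2\cdots du_n\,\prod_{m=1}^n\frac{B}{\ell_m+u_m+L_0}.
\label{hn}
\end{equation}
The region is $L\ge\ell_1\ge\dots\ge\ell_n=0$ and $u=u_1\ge\dots\ge u_n\ge0$. At rapidity $y$ one
replaces $L$ by $L-|y|$. In this section $H$ denotes the multiplicity per unit $u$, either at mid
rapidity, $H\propto\sum_nh_n$, or integrated over rapidity, $H\propto\sum_n\int_0^Lh_n\,dL'$. The second
case is the observable of Ref.~\cite{source}.

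\begin{thm}\label{T5}
For both spectra and all $u,L>0$,
\begin{equation}
0\le\frac{\partial\ln H}{\partial Y}\bigg|_u\le\frac NL,\qquad|\nu-2|\le\frac Nu+\frac NL,
\label{eebound}
\end{equation}
where $N=1+e\sqrt{2B}\,(uL)^{1/4}+\frac12\ln[(u+L_0)/(2\sqrt{uL_0})]$. For no $\lambda>0$ is
$H/p^2$ a function of $p/W^\kappa$ alone on any open region of $(p,W)$.
\end{thm}

\begin{pf}
Rescale $\ell_m$ by $L$ and $u_m$ by $u$. This extracts the factor $(Lu)^{n-1}$ from (\ref{hn}). Each
denominator contributes between $-1$ and $0$ to the logarithmic derivatives $L\partial_L$ and
$u\partial_u$, and the last denominator does not depend on $L$. The rapidity integral adds one power of
$L$. For both spectra, therefore,
\[
0\le L\,\partial_L\ln H\le\langle n\rangle,\qquad-1\le u\,\partial_u\ln H\le\langle n\rangle-1,
\]
where $u$ and $L$ are independent variables and $n$ is averaged over the terms of $H$. Since
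$\nu-2=(\partial_L-\partial_u)\ln H$, it remains to show that $\langle n\rangle\le N$.

We bound the denominators from below by $2\sqrt{\ell_mu_m}$ for $m<n$, and by $2\sqrt{u_nL_0}$ for
$m=n$. The ordered integrals are then elementary. With $h_1=B/(u+L_0)$ we find
\[
\frac{h_n}{h_1}\le\frac{u+L_0}{2\sqrt{uL_0}}\;\frac{(2B\sqrt{uL})^{n-1}}{[(n-1)!]^2}.
\]
The right hand side increases with $L$ and $h_1$ does not depend on $L$, so the same bound holds for the
integrated terms. Jensen's inequality and $\sum_mx^m/(m!)^2\le e^{2\sqrt x}$ give
\[
e^{2\langle n-1\rangle}\le\big\langle e^{2(n-1)}\big\rangle
\le\frac{u+L_0}{2\sqrt{uL_0}}\,\exp\big[2e\sqrt{2B}\,(uL)^{1/4}\big],
\]
which proves (\ref{eebound}).

Scaling on an open region would imply $\partial_Y\ln H=\kappa\nu$ there. After the rescaling, the series
for $H$ converges locally uniformly for complex $u,L$ with positive real parts, because all
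denominators have modulus at least $L_0$. So $H$ is analytic, and the identity would hold for all
$u,L>0$. For $u=L\to\infty$ its left hand side tends to $0$ and its right hand side to $2\kappa>0$, by
(\ref{eebound}). This is a contradiction.
\end{pf}

The violation does not fade with energy. For $p\sim W^\kappa$ with $0<\kappa<1$, both bounds in
(\ref{eebound}) are $O(Y^{-1/2})$. The ratio of the spectra $H/p^2$ at energies $W'$ and $W$, taken at
equal $\tau$ and fixed $W'/W$, thus tends to $(W/W')^{2\kappa}$ instead of 1. Other choices of scale or
normalization do not produce a knee. For any $Q(W)$ such that $\ln Q$ and $\ln(W/Q)$ grow faster than
$Y^{1/3}$, we have $\nu\to2$ near $p=Q$, and the only limiting shape is $1/p^2$.

\section{Initial versus final state}
\label{origin}

The stability of $\lambda$ does not rely on leading order evolution or on the DLA. Suppose only that
each parton yields hadrons with momentum fractions $z\le1$, with $\langle\sum z\rangle=1$ and with mean
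multiplicity at most $\bar n$. Let $\sigma_{\rm part}(p)$ and $\sigma_{\rm had}(p)$ be the inclusive
cross-sections for transverse momenta above $p$. Then
\begin{equation}
\tfrac12\,\sigma_{\rm part}(2\bar np)\le\sigma_{\rm had}(p)\le\bar n\,\sigma_{\rm part}(p).
\label{sand}
\end{equation}
The upper bound follows from $z\le1$. For the lower bound, note that hadrons with $z\le1/(2\bar n)$
carry on average at most half of the momentum. The others carry at least half, so their mean number is
at least $\frac12$.

The multiplicity of a QCD jet grows as $\exp O(\sqrt{\ln W})$ \cite{Basics}, which is slower than any
power of $W$. Given this, suppose that $\ln\sigma(W^x)/\ln W$ converges to a continuous function of
$x\in(0,1)$ for either partons or hadrons. By (\ref{sand}) it converges to the same function for the
other. For (\ref{GS}) with a tail $k^{-2-\omega_*}$ this function is $2\kappa-\omega_*(x-\kappa)_+$. A break
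at $x=\kappa$ is thus present in the hadron spectrum if and only if it is present before fragmentation.

\section{Summary}
\label{sum}

We have replaced the empirical test of Ref.~\cite{source} by a set of proofs. Final state radiation
cannot create or shift the saturation exponent. In e$^+$e$^-$ annihilation it gives no GS for any
$\lambda>0$. It is not neutral, however. It limits the steepening of every hadron spectrum by
(\ref{bound1}) and (\ref{bound2}), and at asymptotic energies it rules out strict GS with a knee even
when the gluons scale exactly. What remains in pp collisions is the law (\ref{newlaw}), which attains
the universal bound.

Theorems~\ref{T1}--\ref{T4} hold in leading order collinear fragmentation, and Theorem~\ref{T5} holds in
the DLA. We have not extended them to higher orders, where the splitting kernels need not be positive.
Scaling of the gluon spectrum is an assumption of Theorem~\ref{T4}. We have not analysed data. Since $t$
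grows only like $\ln\ln\bar Q_{\rm s}$, and $\bar Q_{\rm s}$ at the LHC is comparable with $\mu_0$, there is
no conflict with the approximate scaling observed there. Equation (\ref{bound1}) holds at finite energy
and can be tested at perturbative $p_{\rm T}$.

\end{document}
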